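# A short proof that strong orderability is $\Pi_2^p$-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maly proved that it is $\Pi_2^p$-complete to decide whether every linear order on a set lifts to a ranking of a given family of subsets satisfying dominance and independence. The same holds with strict independence, with the extension rule, and for rankings without ties. We prove all these statements with one short reduction, in which a variable is a single element and a clause is a path of at most five sets. The proof also shows that the problems remain hard when every set has at most nine elements.

## 1. Introduction

Let $X$ be a finite set with a linear order $<$, and let $\mathcal F$ be a family of nonempty subsets of $X$. We write $A+x$ for $A\cup\{x\}$, and use this notation only when $x\notin A$. A pair $(A,A+x)$ of members of $\mathcal F$ is an *edge* with *label* $x$.

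A *ranking* of $\mathcal F$ is a total preorder $\preceq$, with strict part $\prec$. It is *linear* if it has no ties. We consider four axioms.

- **Dominance (D).** For every edge $(A,A+x)$: if $x>\max A$ then $A\prec A+x$, and if $x<\min A$ then $A+x\prec A$.
- **Independence (I).** For all edges $(A,A+x)$ and $(B,B+x)$: if $A\prec B$ then $A+x\preceq B+x$.
- **Strict independence (SI).** The same, with the conclusion $A+x\prec B+x$.
- **Extension (Ext).** If $\{x\},\{y\}\in\mathcal F$ and $x<y$, then $\{x\}\prec\{y\}$.

The family is *strongly orderable* for a list of requirements if, for every linear order on $X$, it has a ranking that meets them.

**Theorem 1.** *Require (D) and one of (I) and (SI). Optionally, also require (Ext), linearity, or both. In each case:*

1. *It is $\Pi_2^p$-complete to decide whether an explicitly given family is strongly orderable.*
2. *It is NP-complete to decide whether the required ranking exists for a given family and a given order $<$.*

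*Both statements hold even if every set in the family has at most nine elements.*

### Previous work

On the family of all nonempty subsets, (D) and (I) are incompatible when $|X|\ge 6$ (Kannai and Peleg [3]), and (D) and (SI) are incompatible when $|X|\ge3$ (Barberà and Pattanaik [1]). Maly and Woltran [6] proved the first NP-completeness results for a given order. Maly, Truszczyński and Woltran [5] introduced strong orderability and studied it for the connected vertex sets of a graph.

Apart from the size bound, Theorem 1 is due to Maly [4, Section 3.1], and part 1 is the main theorem of that paper. I know of no other proof of part 1. Maly first proves NP-hardness for linear rankings, encoding each variable by the relative position of two large sets. He then modifies the construction several times: to exclude ties, to add universal variables, to replace (SI) by (I), and to accommodate (Ext). After each modification, the ranking for an arbitrary order on $X$ has to be adapted, sometimes with further exceptional cases. The separate theorems in [4] on partial orders, succinct input, weak orderability and stronger dominance axioms are not treated here.

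### What is new

A single reduction separates the weakest list of requirements from the strongest.

**Theorem 2.** *Let $\Phi=\forall u_1\dots u_h\,\exists x_1\dots x_n\;\varphi$, where $\varphi$ is a 3-CNF formula with $m$ clauses. In polynomial time one can construct a set $X$ and a family $\mathcal F$ of at most $25m+1$ subsets, each of size at most nine, with the following properties.*

- **(a)** *If for every linear order on $X$ the family has a ranking satisfying (D) and (I), then $\Phi$ is true.*
- **(b)** *If $\Phi$ is true, then for every linear order on $X$ the family has a linear ranking satisfying (D), (SI) and (Ext).*

The simplification comes from the encoding. Fix a member $\{c\}$ of the family. Call a set $A$ *low* if $A\preceq\{c\}$, and *high* otherwise. By independence, adding $x$ cannot take one set from low to high and another from high to low. This gives the element $x$ a consistent truth value, even when the ranking has ties. A clause is then a path from a low set to a high set, with one step for each existential literal. No further gadgets are needed for ties, universal variables or (Ext), and the sets have bounded size.

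The "wires" that make the ends of a path low and high are a version of Maly's chains for enforcing a preference, which go back to the argument of Kannai and Peleg. Three other devices also come from [4]: a pair of elements that fixes the orientation, a lexicographic ranking inside each wire, and the stacking of wires according to a private element.

We prove everything we use, except that deciding the truth of $\Phi$ is $\Pi_2^p$-complete [7, 8], and is NP-complete when $h=0$ [2].

### Conventions

A ranking is *good* if it is linear and satisfies (D) and (SI). Reversing both $<$ and $\preceq$ preserves each of the four axioms; we call this *symmetry*. A *word* is a sequence of distinct elements. The terms *increasing* and *decreasing* refer to $<$.

## 2. Wires

Fix an element $c$. Let $y=y_1\dots y_k$ be a word with $k\ge2$ that does not contain $c$. Put $S=\{c,y_1,\dots,y_k\}$, and let $t\notin S$. The *wire* with *tag* $t$, *word* $y$ and *target* $S$ consists of the set $\{t,c\}$ and all nonempty prefixes, read as sets, of
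$$t\;\,y_1\dots y_{k-1}\;\,c\;\,y_k .$$
It has $k+3$ members. All of them contain $t$, and the largest is $S+t$.

A wire can force a comparison between $\{c\}$ and its target.

**Lemma 3.** *Let $\preceq$ be a ranking satisfying (D) and (I) on a family that contains $\{c\}$, $S$ and all members of the wire.*

- *If $t<y_1<\dots<y_k$ and $c<y_k$, then $\{c\}\preceq S$.*
- *If $t>y_1>\dots>y_k$ and $c>y_k$, then $S\preceq\{c\}$.*

*Proof.* By symmetry it suffices to prove the first statement. Put $T=\{t,y_1,\dots,y_{k-1}\}$. Repeated use of (D) gives $\{t\}\prec T$. Then (I) and (D) give
$$\{t,c\}\preceq T+c\prec T+c+y_k=S+t .$$
If $S\prec\{c\}$, then (I) would give $S+t\preceq\{t,c\}$, a contradiction. ∎

If the word is not monotone, the wire allows either comparison between $\{t,c\}$ and $S+t$.

**Lemma 4.** *Let $<$ be any linear order.*

- *If $y$ is not decreasing, the wire has a good ranking with $\{t,c\}\prec S+t$.*
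- *If $y$ is not increasing, the wire has a good ranking with $S+t\prec\{t,c\}$.*

*Proof.* By symmetry it suffices to prove the first statement. Choose $i$ with $y_{i-1}<y_i$. Give $t$ weight zero. Give the elements of $S$ weights whose absolute values are distinct powers of two, the largest belonging to $y_i$. Make the weight of $x$ positive if $x>t$ or $x=y_i$, and negative otherwise.

Rank the sets by total weight. This ranking is linear and satisfies (SI). The weight of $y_i$ ensures $\{t,c\}\prec S+t$.

For (D), let $(A,A+x)$ be an edge, and recall that $t\in A$. If $x>\max A$, then $x>t$, so $x$ has positive weight. If $x<\min A$, then $x<t$. In this case also $x\ne y_i$, because every member containing $y_i$ contains the smaller element $y_{i-1}$. So $x$ has negative weight. ∎

## 3. The construction

We may assume that no variable occurs twice in a clause. The set $X$ consists of the variables of $\Phi$, four elements $c,p,q,z$, and three elements $a_C,s_C,t_C$ for each clause $C$.

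Fix a clause $C$. Let $P_C$ and $N_C$ list the universal variables that occur positively and negatively in $C$, respectively. Let $E_C$ list its existential variables. Each list is in order of increasing index. Form the word
$$M_C=a_C\;P_C\;p\;E_C\;q\;N_C\;z .$$

**The path of $C$.** Its first set $A_C$ consists of $c$ and all letters of $M_C$, except the existential variables that occur positively in $C$. Go through the variables $x$ of $E_C$ in order, taking one step for each:

- if $C$ contains the literal $x$, add $x$;
- if $C$ contains the literal $\neg x$, delete $x$.

In one final step, delete $z$. Call the resulting set $B_C$.

**The two wires of $C$.**

- The first has tag $s_C$ and target $A_C$. Its word $v_C$ lists $A_C\setminus\{c\}$ in the reverse of the order of $M_C$.
- The second has tag $t_C$ and target $B_C$. Its word $w_C$ lists $B_C\setminus\{c\}$ in the order of $M_C$.

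The *core* consists of $\{c\}$ and the sets on all the paths. The family $\mathcal F$ is the union of the core and all the wires.

Since $M_C$ has at most seven letters, every set has at most nine elements. Each clause contributes at most $5+10+10$ sets. The construction takes polynomial time.

*Example.* Let $C=u\vee x_1\vee\neg x_2$ and $K=\{c,a_C,u,p,q\}$. The path is
$$K\cup\{x_2,z\},\quad K\cup\{x_1,x_2,z\},\quad K\cup\{x_1,z\},\quad K\cup\{x_1\},$$
and the words are $v_C=z\,q\,x_2\,p\,u\,a_C$ and $w_C=a_C\,u\,p\,x_1\,q$.

## 4. From rankings to assignments: proof of Theorem 2(a)

Fix an assignment to the universal variables. Let $U_0$ be the set of false ones and $U_1$ the set of true ones. Order $X$ by
$$(\text{all }t_C)<(\text{all }a_C)<U_0<p<c<x_1<\dots<x_n<q<U_1<z<(\text{all }s_C). \tag{1}$$
Here $U_0$ and $U_1$ are ordered by index, and the other groups arbitrarily. Let $\preceq$ be a ranking satisfying (D) and (I) for this order.

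Let $C$ be a clause with no true universal literal. Then $M_C$ is increasing. The word $v_C$ ends in $a_C$, which is below $c$. The word $w_C$ ends in $q$ or an element of $U_1$, which is above $c$. So Lemma 3 applies to both wires, and together with (D) it gives
$$A_C\preceq\{c\}\preceq B_C\prec B_C+z .$$
Thus $A_C$ is low and $B_C+z$ is high. The steps of the path from $A_C$ to $B_C+z$ correspond to the existential literals of $C$. One of these steps goes from a low set to a high set. Select its literal.

We never select both $x$ and $\neg x$. Otherwise there would be edges $(A,A+x)$ and $(B,B+x)$ with
$$A\preceq\{c\}\prec A+x\qquad\text{and}\qquad B+x\preceq\{c\}\prec B .$$
Then $A\prec B$ and $B+x\prec A+x$, contrary to (I).

Hence all selected literals can be made true at once. This extends the given assignment to one that satisfies $\varphi$. So $\Phi$ is true. ∎

## 5. From assignments to rankings: proof of Theorem 2(b)

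Suppose $\Phi$ is true, and let $<$ be any linear order on $X$. By symmetry we may assume $p<q$. Then
$$\text{no }v_C\text{ is increasing, and no }w_C\text{ is decreasing.} \tag{2}$$
Make each universal variable $u$ true exactly when $u>p$, and extend this to an assignment satisfying $\varphi$.

### Step 1: ranking the core

We construct a good ranking of the core such that, for every clause $C$,
$$A_C\prec\{c\}\ \text{ if }v_C\text{ is decreasing},\qquad \{c\}\prec B_C\ \text{ if }w_C\text{ is increasing}. \tag{3}$$

The edges of the core are exactly the steps of the paths. Indeed, the steps of one path have distinct labels, so nonconsecutive sets on it differ in at least two elements. Sets on different paths differ in two of the elements $a_C$. Finally, $\{c\}$ has one element, while every other core set has at least four.

Call $C$ *live* if $v_C$ is decreasing and $w_C$ is increasing. If $C$ is not live, call its path a *top path* when $v_C$ is not decreasing, and a *bottom path* otherwise. For a bottom path, $w_C$ is not increasing.

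Let $C$ be live. Each of its variables occurs in $v_C$ or $w_C$, and both words contain $p$ and $q$. Therefore
$$P_C<p<E_C<q<N_C \tag{4}$$
holds elementwise. So all universal literals of $C$ are false, and some existential literal is true. Choose one, and call its step the *cut edge* of the path.

Number the live clauses $C_1,\dots,C_r$ so that their cut edges have labels $x_{i_1},\dots,x_{i_r}$ with
$$i_1\ge i_2\ge\dots\ge i_r .$$
Removing the cut edge splits the path of $C_j$ into an initial piece $L_j$ and a final piece $H_j$. Variables that label edges inside $L_j$ have index less than $i_j$. Those that label edges inside $H_j$ have index greater than $i_j$.

Arrange the core in blocks, from lowest to highest:
$$\text{bottom paths},\quad L_1,\dots,L_r,\quad \{c\},\quad H_1,\dots,H_r,\quad\text{top paths}.$$
Each bottom or top path is a block of its own. Inside each block, sort the sets by the average position of their elements in $<$, breaking ties arbitrarily. This linear ranking satisfies (3).

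*Dominance.* Adding a new maximum raises the average, and adding a new minimum lowers it. So (D) holds inside each block. The remaining edges are cut edges. By (4), the label of a cut edge lies between $p$ and $q$. Both ends of the edge contain $p$ and $q$, so (D) imposes no condition on it.

*Strict independence.* Two distinct edges with the same label lie on different paths. They satisfy (SI) whenever both ends of one edge precede both ends of the other. There are three cases.

- **Neither is a cut edge.** They lie inside different blocks, so one edge precedes the other.
- **Exactly one is a cut edge,** say that of $C_j$. The blocks strictly between $L_j$ and $H_j$ are the $L_l$ with $l>j$, the block $\{c\}$, and the $H_l$ with $l<j$. Variable labels inside these $L_l$ have index less than $i_l\le i_j$. Variable labels inside these $H_l$ have index greater than $i_l\ge i_j$. So the other edge, whose label is $x_{i_j}$, lies in a block below $L_j$ or above $H_j$. Again one edge precedes the other.
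- **Both are cut edges,** say those of $C_j$ and $C_l$ with $j<l$. Both literals are true, so both steps add the variable or both delete it. Hence the two sets without the variable lie in $L_j,L_l$ and the two sets with it lie in $H_j,H_l$, or vice versa. In both comparisons, the set belonging to $C_j$ comes first.

Thus the ranking of the core is good.

### Step 2: attaching the wires

Consider a wire with tag $t$, word $y=y_1\dots y_k$ and target $S$. By (2) and (3), if $\{c\}\prec S$ then $y$ is not decreasing, and if $S\prec\{c\}$ then $y$ is not increasing. So Lemma 4 gives a good ranking of the wire with
$$\{t,c\}\prec S+t\iff\{c\}\prec S . \tag{5}$$

The core and the wires partition $\mathcal F$, since core sets contain no tag and each wire set contains exactly its own tag. Give the core the *key* $c$, and give each wire its tag as key. Concatenate the rankings of these parts in increasing order of their keys. The singletons in $\mathcal F$ are exactly the singletons of the keys, each in its own part. So (Ext) holds.

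*Labels that are not tags.* An edge with such a label lies inside one part, so it satisfies (D). Two edges with the same such label either lie in the same part, whose ranking is good, or lie in different parts, one of which precedes the other. In both cases they satisfy (SI).

*Labels that are tags.* Let $(A,A+t)$ be an edge, where $t$ is the tag of the wire above. Then $A$ is in the core and $A+t$ is in the wire. Since $c\in A$, the set $A$ is one of $\{c\}$, $S\setminus\{y_k\}$ and $S$.

The set $S\setminus\{y_k\}$ is not in the core. To see this, let $C$ be the clause of the wire. The letter $y_k$ is $a_C$, $q$, or a universal variable of $C$, so it belongs to every set on the path of $C$. Each set on another path contains some $a_{C'}\notin S$. Also $S\setminus\{y_k\}\ne\{c\}$, since $k\ge2$.

So the only edges with label $t$ are $(\{c\},\{t,c\})$ and $(S,S+t)$. They satisfy (SI) by (5). They also satisfy (D): if $t>\max A$, then $t>c$ and the wire follows the core; if $t<\min A$, then $t<c$ and the wire precedes the core.

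We have constructed a linear ranking of $\mathcal F$ satisfying (D), (SI) and (Ext). ∎

## 6. Proof of Theorem 1

An order on $X$ and a ranking of $\mathcal F$ have polynomial size, and all requirements can be checked in polynomial time. So the problem for a given order is in NP, and strong orderability is in $\Pi_2^p$.

Every list of requirements in Theorem 1 implies (D) and (I), and is met by any linear ranking satisfying (D), (SI) and (Ext). By Theorem 2, for each such list, $\mathcal F$ is strongly orderable if and only if $\Phi$ is true. This proves part 1.

For part 2, take $\Phi$ without universal variables, and output $\mathcal F$ together with the order (1). If the required ranking exists, then $\varphi$ is satisfiable by Section 4. If $\varphi$ is satisfiable, then the ranking exists by Theorem 2(b). ∎
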